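\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[The sharp inradius bound for the clamped plate]{The sharp inradius bound\\ for the clamped plate in the plane\\ and extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bottom of the spectrum of the Dirichlet-biLaplacian on an arbitrary planar open set with inradius $r$ is at least $(\pi/2r)^4$, and that this constant is optimal. In dimension $3$ we obtain the same bound up to a factor $5/6$. We also find the optimal constant for the buckling load in dimensions $2$ and $3$, and for $(-\Delta)^s$ in dimension $3$ when $11/5\le s\le 5/2$. The proofs rest on an integral identity on the faces of a Delaunay triangulation.
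\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Aim of the paper}
The principal frequency of a clamped plate occupying an open set $\Omega\subseteq\R^N$ is governed by
\[
\Lambda(\Omega):=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\Delta\varphi\|^2_{L^2}}{\|\varphi\|^2_{L^2}}.
\]
Let $r_\Omega=\sup_{x}\dist(x,\R^N\setminus\Omega)$ be the {\it inradius} of $\Omega$. Bianchi, Bozzola and Brasco proved in \cite[Theorem 1.1]{BBB} that for $N\in\{2,3\}$
\begin{equation}\label{base}
\Lambda(\Omega)\ge \frac{c_N}{r_\Omega^4}\qquad\text{for every open set with } r_\Omega<+\infty,
\end{equation}
with an unspecified constant $c_N>0$. We are interested in the largest admissible value of $c_N$. We determine it for $N=2$, and we locate it within a factor $5/6$ for $N=3$.

\subsection{Earlier results}
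Let $\lambda(\Omega)$ be the bottom of the spectrum of the Dirichlet-Laplacian. For {\it convex} sets, the inequality of Hersch and Protter \cite{He,Pr} states that $\lambda(\Omega)\ge(\pi/2r_\Omega)^2$. Since $\Lambda(\Omega)\ge\lambda(\Omega)^2$, this gives
\begin{equation}\label{HP}
\Lambda(\Omega)\ge\left(\frac{\pi}{2\,r_\Omega}\right)^4\qquad\text{for convex }\Omega.
\end{equation}
This argument needs convexity. For simply connected planar sets, $\lambda(\Omega)\,r_\Omega^2$ is bounded below only by a smaller constant \cite{Ha,Ma}. For general sets it can be arbitrarily small.

The proof of \eqref{base} in \cite{BBB} uses the capacitary methods of Maz'ya \cite{Maz}. Inequalities of the same type are known in approximation theory as estimates for functions with scattered zeros, see \cite{Du,MP} and \cite[Theorem 3.3]{OZB}. These works do not aim at the optimal constant.

The best explicit planar constant that we can extract from the literature comes from a computer-assisted theorem of Kobayashi \cite[Theorem 1.1]{Ko}. It gives a formula $K_3(T)$ such that $\|u\|_{L^2(T)}\le K_3(T)\,\|D^2u\|_{L^2(T)}$ whenever $u$ vanishes at the vertices of a triangle $T$. This can be summed over a Delaunay triangulation. On needle-shaped isosceles triangles of circumradius $R$, however, $K_3(T)^2$ tends to $16R^4/83$. So this route cannot go beyond $c_2=83/16\approx5.19$, whereas $(\pi/2)^4\approx 6.09$.

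The number $\pi/2$ also appears in Beurling's sampling theorem \cite{Be}, see \cite[Theorem D]{OU}. A bounded function with spectrum in the unit ball is determined by its values on any set whose complement has inradius less than $\pi/2$. The function $\sin x_1$ shows that this threshold is sharp, and the same function will give our examples.

\subsection{Main results}
In the plane, \eqref{HP} holds with no assumption on $\Omega$, and it then becomes sharp.

\begin{theorem}\label{thm:plane}
For every open set $\Omega\subseteq\R^2$ with $r_\Omega<+\infty$ we have
\[
\Lambda(\Omega)\ge\left(\frac{\pi}{2\,r_\Omega}\right)^4.
\]
The constant $(\pi/2)^4$ is optimal.
\end{theorem}

\begin{theorem}\label{thm:space}
For every open set $\Omega\subseteq\R^3$ with $r_\Omega<+\infty$ we have
\[
\Lambda(\Omega)\ge\frac56\,\left(\frac{\pi}{2\,r_\Omega}\right)^4.
\]
The factor $5/6$ cannot be replaced by any number larger than $1$.
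\end{theorem}

We expect that $5/6$ can be replaced by $1$, but we have not been able to prove it. Remark \ref{rem:loss} shows where the loss occurs. There is no loss for two neighbouring problems. Denote by $\widehat\varphi$ the unitary Fourier transform, and set
\[
\Gamma(\Omega):=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\Delta\varphi\|^2_{L^2}}{\|\nabla\varphi\|^2_{L^2}},
\qquad
\Lambda_s(\Omega):=\inf_{\varphi\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\,|\xi|^{s}\,\widehat\varphi\,\|^2_{L^2}}{\|\varphi\|^2_{L^2}}.
\]
These are the {\it buckling load} and the bottom of the Dirichlet spectrum of $(-\Delta)^s$.

\begin{theorem}\label{thm:ext}
Let $N\in\{2,3\}$, and set $s_2=2$ and $s_3=11/5$. For every open set $\Omega\subseteq\R^N$ with $r_\Omega<+\infty$ we have
\[
\Gamma(\Omega)\ge\left(\frac{\pi}{2\,r_\Omega}\right)^2
\qquad\text{and}\qquad
\Lambda_s(\Omega)\ge\left(\frac{\pi}{2\,r_\Omega}\right)^{2s}\quad\text{for every } s\ge s_N.
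\]
The first constant is optimal. The second one is optimal for $s_N\le s\le 1+N/2$.
\end{theorem}

Some restriction on $s$ is necessary: by \cite[Section 8]{BBB}, the best constant for $\Lambda_s$ tends to $0$ as $s\searrow N/2$. We do not treat the range $N/2<s<2$. On the other hand, our inequalities extend to all functions of $W^{2,2}(\R^N)$ which vanish outside $\Omega$, with no condition on the gradient (Corollary \ref{coro:pinned}).

\subsection{Comments on the proofs}
After scaling, we may suppose that $u$ vanishes near a discrete set $X$ whose Delaunay simplices have circumradius less than $\pi/2$. In the plane, we must show that the integral of $|D^2u|^2-u^2$ is non-negative.

This is false on a single triangle. In the nearly optimal configurations, $X$ is almost dense on parallel lines at distance $\pi$, and the triangles are needles. On a needle the energy reduces to $\int_0^\pi x\,(|v''|^2-v^2)\,dx$, with $v(0)=v(\pi)=0$. This vanishes at $v=\sin x$ but is not stationary there, so it takes negative values. Neighbouring triangles must therefore exchange energy, and they must do so without loss.

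We achieve this by adding the divergence of a vector field, quadratic in $u$, on each simplex. The flux through a common face does not cancel. What remains is proportional to the size of the dual Voronoi face. We then repeat the operation on the faces, down to the edges. The result is an identity
\[
\int_{\R^N}\big(|\Delta u|^2-u^2\big)\,dx=\sum_{j=1}^N\int P_j\,d\mu_j,
\]
where $\mu_j$ is a positive measure on the $j$-dimensional faces and $P_j$ is an explicit quadratic form in $u$ and its derivatives. In the plane each $P_j$ is non-negative at every point. In space the same holds once $(\Delta u+u)^2/11$ is added to $P_3$.

Several ingredients are classical. Completing a square by means of a vector field is Hersch's method \cite{He}. The divergence structure of the minors of the Hessian is in \cite{Re}. Our weights depend on the function $R^2-|x-c|^2$ attached to the circumscribed sphere, which governs the sharp $L^\infty$ interpolation estimate of Waldron \cite{Wa}. Delaunay triangulations were recently used for other problems with an inradius constraint in \cite{BBV}. To our knowledge, the identity above is new.

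\subsection{Plan of the paper}
Section \ref{sec:2} collects notation and basic facts. Section \ref{sec:3} contains the divergence formulas, and Section \ref{sec:4} introduces the weights. The key inequality is Theorem \ref{thm:key} in Section \ref{sec:5}. The lower bounds are deduced in Section \ref{sec:6}, and their optimality is proved in Section \ref{sec:7}. The appendix verifies some inequalities in one variable.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
Throughout, $N\in\{2,3\}$ and functions are real valued. For a symmetric matrix $A$ we set
\[
|A|^2=\tr A^2,\qquad \sigma(A)=\tfrac12\big((\tr A)^2-|A|^2\big).
\]
Thus $\sigma(A)=0$ if $A$ has size $1$, and $\sigma(A)=\det A$ if it has size $2$. We recall that $\|D^2u\|_{L^2}=\|\Delta u\|_{L^2}$ for $u\in C^\infty_0(\R^N)$. A set $X\subseteq\R^N$ is {\it separated} if the mutual distances of its points are bounded below by a positive number. We write $r(X)=\sup_x\dist(x,X)$.

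\subsection{Functions vanishing on a separated set}

\begin{lemma}\label{lm:density}
Let $X\subseteq\R^N$ be separated and let $2\le s\le 1+N/2$. Every $u\in H^s(\R^N)$ which vanishes on $X$ lies in the closure of $C^\infty_0(\R^N\setminus X)$ in $H^s(\R^N)$.
\end{lemma}

\begin{proof}
By truncation and a partition of unity, we may suppose that $u$ has compact support and $X=\{0\}$. Take $\eta\in C^\infty_0(\R^N)$ equal to $1$ near the origin. If $u_i$ are mollifications of $u$, then $u_i-u_i(0)\,\eta\to u$ in $H^s$, because $H^s$ embeds in the continuous functions. So we may also suppose that $u$ is smooth.

Since $u(0)=0$, the functions $\delta^{-1}u(\delta x)\,\eta(x)$ are bounded in $C^3$ for $0<\delta<1$. By scaling, $w_\delta(x)=u(x)\,\eta(x/\delta)$ satisfies
\[
\|w_\delta\|_{L^2}\to0,\qquad \|\,|\xi|^s\,\widehat{w_\delta}\,\|_{L^2}^2\le C\,\delta^{N+2-2s}\le C.
\]
Hence $u-w_\delta\in C^\infty_0(\R^N\setminus\{0\})$ converges weakly to $u$ in $H^s$. A closed subspace is weakly closed, and the lemma follows.
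\end{proof}

\subsection{Delaunay triangulations}
We call $X\subseteq\R^N$ {\it admissible} if it is separated, $r(X)<\pi/2$, no $N+1$ of its points lie on a hyperplane, and no $N+2$ lie on a sphere.

For such a set we use the following standard facts, see for instance \cite[Section 10.2]{SW}. The simplices with vertices in $X$ whose open circumscribed ball misses $X$ form a locally finite triangulation of $\R^N$. For each $j$-dimensional face $F$ of this triangulation, the dual Voronoi cell
\[
F^*=\big\{c\in\R^N:\ |c-x|=\dist(c,X)\ \text{for every vertex $x$ of $F$}\big\}
\]
is a compact convex polytope of dimension $N-j$, orthogonal to $F$. If $G$ is a face of dimension $j-1$, the facets of $G^*$ are the cells $F^*$ of the $j$-faces $F\supseteq G$.

We denote by $|F^*|$ the $(N-j)$-dimensional measure of $F^*$, which is $1$ if $j=N$. We define
\[
\mu_j=\sum_{\dim F=j}|F^*|\;\mathcal H^j|_F,\qquad j=0,\dots,N.
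\]
In particular, $\mu_N$ is the Lebesgue measure.

Let $c_F$ and $R_F$ be the circumcenter and the circumradius of $F$ in its affine hull. Then $c_F$ is the orthogonal projection of $F^*$ on this hull, and $R_F\le r(X)<\pi/2$. If $G$ is a facet of $F$, let $\nu_{F,G}$ be the outer unit normal of $F$ along $G$, taken in the affine hull of $F$. There is a real number $d_{F,G}$, of either sign, such that
\begin{equation}\label{centers}
c_G-c_F=d_{F,G}\,\nu_{F,G},\qquad R_F^2=R_G^2+d_{F,G}^2.
\end{equation}

\begin{lemma}\label{lm:balance}
Let $1\le j\le N$ and let $G$ be a face of dimension $j-1$. Summing over the $j$-faces $F\supseteq G$, we have
\[
\sum_F|F^*|\,\nu_{F,G}=0\qquad\text{and}\qquad\sum_F|F^*|\,d_{F,G}=(N-j+1)\,|G^*|.
\]
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $G$, and let $x'$ be the vertex of $F$ which is not in $G$. The facet $F^*$ of $G^*$ comes from the constraint $|c-x|\le|c-x'|$. Its outer normal in $G^*$ is thus the normalized component of $x'-x$ orthogonal to $G$, which is $-\nu_{F,G}$. For $c\in F^*$ we have
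\[
\langle c-c_G,-\nu_{F,G}\rangle=\langle c_F-c_G,-\nu_{F,G}\rangle=d_{F,G}.
\]
It remains to apply the Divergence Theorem in $G^*$ to the constant fields and to the field $c-c_G$.
\end{proof}

For $x$ in a face $F$ we set
\begin{equation}\label{tdef}
y=y_F=x-c_F,\qquad\rho=|y|,\qquad t=\frac{\pi^2}{4}-R_F^2+\rho^2,\qquad\theta=\frac{\rho^2}{t}.
\end{equation}
By \eqref{centers}, the value of $t$ does not depend on the face containing $x$. The other three quantities do depend on it. Away from the vertices we have
\[
0<t<\frac{\pi^2}{4}\qquad\text{and}\qquad0\le\theta<1.
\]
For a function $\Phi$ of $t$ we use the notation
\[
\dot\Phi:=2\,\frac{d\Phi}{dt},
\]
so that the gradient of $\Phi(t)$ along a face is $\dot\Phi\,y$.

\section{A collection of divergence formulas}\label{sec:3}

We fix an admissible set $X$ and a function $u\in C^\infty_0(\R^N\setminus X)$. On a face $F$ of dimension $j$, the symbols $\nabla$, $D^2$, $\Delta$ and $\dive$ denote operators {\it along $F$}. At every point with $y\ne0$ we put $n=y/\rho$, and we split the tangent space of $F$ into $\R n$ and its orthogonal complement:
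\[
\nabla u=u_n\,n+q,\qquad D^2u=\begin{pmatrix}u_{nn}&m^{\mathsf T}\\ m&B\end{pmatrix},\qquad b=\tr B.
\]
We also set
\[
\mathcal T=(\Delta u)\,\mathrm{Id}-D^2u,\qquad S=\langle\mathcal Ty,\nabla u\rangle=\rho\,\big(b\,u_n-\langle m,q\rangle\big).
\]
We shall use the vector fields
\[
U=u\,\big(\langle y,\nabla u\rangle\,y-\rho^2\,\nabla u\big),\qquad V=\langle y,\nabla u\rangle\,\nabla u-|\nabla u|^2\,y,
\]
and, when $j=3$,
\[
Z=-\,y\times\big(D^2u\,(y\times\nabla u)\big).
\]
Below, $\Phi$ is a smooth function of $t\in(0,\pi^2/4)$. Since $u$ vanishes near the vertices, all our fields are smooth on each closed face.

\begin{lemma}\label{lm:div}
On a face of dimension $j$ we have
\begin{align*}
\dive(\Phi\,u^2y)&=(j\,\Phi+\rho^2\,\dot\Phi)\,u^2+2\,\Phi\,\rho\,u\,u_n,\\
\dive(\Phi\,U)&=\Phi\,\big[(j-1)\,\rho\,u\,u_n-\rho^2\,(|q|^2+u\,b)\big],\\
\dive(\Phi\,V)&=\Phi\,\big[S-(j-1)\,|\nabla u|^2\big]-\dot\Phi\,\rho^2\,|q|^2,\\
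\dive(\Phi\,\mathcal T\nabla u)&=2\,\Phi\,\big[u_{nn}\,b-|m|^2+\sigma(B)\big]+\dot\Phi\,S,\\
\dive(\Phi\,Z)&=\Phi\,\big[2\,\rho^2\,\sigma(B)-S\big]\qquad(j=3).
\end{align*}
\end{lemma}

\begin{proof}
The first three formulas follow from the product rule, together with $\langle U,y\rangle=0$ and $\langle V,y\rangle=-\rho^2|q|^2$. The rows of $\mathcal T$ are divergence free, so $\dive(\mathcal T\nabla u)=2\,\sigma(D^2u)$. This gives the fourth formula.

For the last one, note that $\langle Z,y\rangle=0$. Denoting by $[\,\cdot\,]$ the Levi-Civita symbol and summing over repeated indices, we have
\[
Z_{i_1}=[i_1i_2i_3]\,[j_1j_2j_3]\;y_{i_2}\,y_{j_2}\,u_{x_{i_3}x_{j_3}}\,u_{x_{j_1}}.
\]
We differentiate in $x_{i_1}$. By antisymmetry, the factors $y_{i_2}$ and $u_{x_{i_3}x_{j_3}}$ contribute nothing. The factor $y_{j_2}$ contributes $-S$, and the factor $u_{x_{j_1}}$ contributes $2\rho^2\det B$.
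\end{proof}

The next result transfers these divergences to faces of lower dimension. Each integrand is computed on the faces which carry the corresponding measure.

\begin{proposition}\label{prop:transfer}
For $1\le j\le N$ the formula
\begin{equation}\label{transfer}
\int\dive Y\,d\mu_j=(N-j+1)\int H\,d\mu_{j-1}
\end{equation}
holds for the pairs
\[
(Y,H)=(\Phi\,u^2y,\ \Phi\,u^2),\qquad(\Phi\,U,\ \Phi\,\rho\,u\,u_n),\qquad(\Phi\,V,\ -\Phi\,|\nabla u|^2).
\]
For $j=N$ it also holds for $(u\nabla u,\,0)$ and $(\Phi\,\mathcal T\nabla u,\,0)$, and for $j=N=3$ it holds for $(\Phi\,Z,\,-\Phi\,S)$. When $j=1$, the right-hand side of \eqref{transfer} is zero.
\end{proposition}

\begin{proof}
Let $G$ be a facet of a $j$-face $F$, and write $\nu=\nu_{F,G}$ and $d=d_{F,G}$. We claim that on $G$
\begin{equation}\label{flux}
\langle Y,\nu\rangle=d\,H+\langle J,\nu\rangle,
\end{equation}
where the vector field $J$ does not depend on $F$. Granting this, we apply the Divergence Theorem on each $F$, multiply by $|F^*|$ and sum. Lemma \ref{lm:balance} then gives \eqref{transfer}.

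The factor $\Phi(t)$ does not depend on $F$, so we may take $\Phi=1$. On $G$ we have $y_F=y_G+d\,\nu$ and $\nabla_Fu=\nabla_Gu+u_\nu\,\nu$, where $u_\nu$ is the scalar product of $\nu$ with the full gradient of $u$. Therefore
\begin{align*}
\langle u^2y_F,\nu\rangle&=d\,u^2,\\
\langle U,\nu\rangle&=d\,u\,\langle y_G,\nabla_Gu\rangle-u\,|y_G|^2\,u_\nu,\\
\langle V,\nu\rangle&=-d\,|\nabla_Gu|^2+\langle y_G,\nabla_Gu\rangle\,u_\nu.
\end{align*}
For $j=N$, the fields $u\nabla u$ and $\mathcal T\nabla u$ do not depend on $F$. Finally, for $j=N=3$,
\[
\langle Z,\nu\rangle=-d\,\big\langle\nu\times y_G,\,D^2u\,(\nu\times\nabla_Gu)\big\rangle-\big\langle\nu\times y_G,\,D^2u\,(y_G\times\nabla u)\big\rangle.
\]
The second term is linear in $\nu$. The first one is $-d\,S$, with $S$ computed on $G$: indeed, conjugating the $2\times2$ matrix $D^2_Gu$ by a right-angle rotation gives $(\Delta_Gu)\,\mathrm{Id}-D^2_Gu$. This proves \eqref{flux}. The last assertion holds because $u$ vanishes near $X$.
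\end{proof}

\section{The weights}\label{sec:4}

For $0<t<\pi^2/4$ we set
\[
\gamma=\sqrt t\,\cot\sqrt t\in(0,1),\qquad\eps=1-\gamma,\qquad\omega=\frac\eps t.
\]
All the weights are built from these three functions. We first define
\begin{equation}\label{weights}
\begin{aligned}
k&=2-\tfrac35\,\gamma,&\qquad\kappa&=2-\eps\,k,&\qquad a&=\tfrac{19}5\,\omega-\tfrac35,\\
e&=\tfrac{13}{10}-\tfrac7{10}\,\gamma\,\omega,&f&=\tfrac75\,\omega-\tfrac35,&g&=\tfrac35\,\gamma\,(1+\eps\,\omega).
\end{aligned}
\end{equation}
With $a_2=0$ and $a_3=a$, we then put
\[
e_N=e-\frac{a_N}2,\qquad p_N=2-(N-1)\,e_N,\qquad h_N=\frac{p_N}\gamma-\frac{N-1}2\,f,\qquad\ell_N=p_N-t\,(\dot e_N+f),
\]
and
\[
\Xi=\frac e\gamma+\frac f2,\qquad M=f+\frac{2\,(e-a)}\gamma.
\]
Substituting \eqref{weights}, we find
\begin{equation}\label{explicit}
\begin{aligned}
p_2&=\tfrac7{10}\,(1+\gamma\,\omega),&\qquad h_2&=\frac7{10\,\gamma}+\frac3{10},&\qquad\Xi&=\frac{13}{10\,\gamma}-\frac3{10},\\
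p_3&=a-\tfrac35+\tfrac75\,\gamma\,\omega,&h_3&=\frac{a-3/5}\gamma+\frac35,&M&=\frac{13/5-2a}\gamma-\frac35.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{slack}
\begin{gathered}
\gamma\,(2h_2-2)=\tfrac75\,\eps,\qquad\gamma\,(\Xi-h_2)=\tfrac35\,\eps,\qquad\gamma\,(3h_3-2)=3a-2+\tfrac15\,\eps,\\
\gamma\,(M-h_3)=\tfrac65\,\eps-(3a-2),\qquad a-\gamma\,M=3a-2-\tfrac35\,\eps.
\end{gathered}
\end{equation}

The weights satisfy the following relations. These will make every $P_j$ vanish when $\theta=1$ and the derivatives of $u$ are those of the plane wave $\cos\langle n,y\rangle$.

\begin{lemma}\label{lm:identities}
We have
\begin{gather}
e+\tfrac12\,\dot\kappa=g,\qquad t\,\Big(f+\frac g\gamma\Big)=\eps\,k,\qquad e-a-\tfrac12\,t\,\dot a=\tfrac65\,\gamma\,\omega,\label{id1}\\
N\,h_N-2+t\,\dot h_N=\frac{t\,p_N}{\gamma^2},\label{id2}\\
\Xi-h_2+t\,\dot\Xi=\frac{t\,e}{\gamma^2},\qquad M-h_3+\frac t2\,\dot M=\frac{t\,(e-a)}{\gamma^2},\qquad\frac a\gamma-M+t\,\Big(\frac a\gamma\Big)^{\!\cdot}=\frac{t\,a}{\gamma^2},\label{id3}\\
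\ell_2=\tfrac75\,(\gamma-\eps-\gamma^2\omega)+\tfrac35\,t,\qquad\ell_3=\ell_2-\tfrac65\,\gamma\,\omega.\label{id4}
\end{gather}
\end{lemma}

\begin{proof}
Differentiation gives $\dot\gamma=\gamma\omega-1$ and $t\,\dot\omega=1-2\omega-\gamma\omega$. Hence
\[
\tfrac12\,\dot\kappa=(\gamma\omega-1)\,\big(\tfrac{13}{10}-\tfrac35\gamma\big),\qquad t\,\dot a=\tfrac{13}5-2a-\gamma\,\big(a+\tfrac35\big).
\]
Together with $f+g/\gamma=\omega k$ and $a+\frac35=\frac{19}5\omega$, this gives \eqref{id1}.

For every function $\alpha$ of $t$ we have
\[
t\,\Big(\frac\alpha\gamma\Big)^{\!\cdot}=\frac{t\,\alpha}{\gamma^2}+\frac{t\,\dot\alpha-\eps\,\alpha}\gamma,\qquad\text{and also}\qquad\frac{t\,\gamma\,\omega}{\gamma^2}=\frac\eps\gamma.
\]
We insert these in \eqref{id2} and \eqref{id3}, use \eqref{explicit} and \eqref{slack}, cancel the terms in $t/\gamma^2$ and multiply by $\gamma$. The cases $N=2$ and $N=3$ of \eqref{id2} become
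\[
\tfrac75\eps-\tfrac7{10}\eps=\tfrac7{10}\eps,\qquad3a-2+\tfrac15\eps+t\,\dot a-\eps\,\big(a-\tfrac35\big)=\tfrac75\eps.
\]
The three identities in \eqref{id3} become
\begin{gather*}
\tfrac35\eps-\tfrac{13}{10}\eps=-\tfrac7{10}\eps,\qquad\tfrac65\eps-(3a-2)-t\,\dot a-\eps\,\big(\tfrac{13}{10}-a\big)=-\tfrac7{10}\eps,\\
3a-2-\tfrac35\eps+t\,\dot a-\eps\,a=0.
\end{gather*}
All of them hold, by the formula for $t\,\dot a$ and $\gamma+\eps=1$.

Finally, $t\,(\gamma\omega)^{\cdot}=\gamma-\eps-\gamma\omega\,(1+2\gamma)$, so that $p_2-t\,\dot e=\frac75\,\gamma\,(1-\gamma\omega)$. This gives $\ell_2$. Since $p_3=p_2-(e-a)$, we have $\ell_3=\ell_2-(e-a-t\,\dot a/2)$, and we conclude by \eqref{id1}.
\end{proof}

We also need some sign conditions, which are proved in Appendix \ref{sec:A}. Set
\[
L_2=4k-\eps\,k^2,\qquad L_3=3k-\tfrac{11}{12}\,\eps\,k^2.
\]

\begin{lemma}\label{lm:signs}
For $0<t<\pi^2/4$ and $N\in\{2,3\}$ we have
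\begin{gather}
0<a<e,\qquad p_N>0,\qquad h_2\le\Xi,\qquad h_3\le M\le\frac a\gamma,\label{s1}\\
N\,h_N-2\ge\frac{4\,\eps}{5\,\gamma},\qquad\ell_N\ge\frac{g^2}{4\,\omega\,k},\label{s2}\\
L_N\ge\frac54\,\gamma\,k^2,\qquad L_N-\frac{a_N}\omega\ge\frac{g^2}{\omega\,p_N}.\label{s3}
\end{gather}
\end{lemma}

\section{A Wirtinger inequality for scattered zeros}\label{sec:5}

We keep the notation of Section \ref{sec:3}. On each face we also set
\[
z=u_{nn}+u,\qquad\zeta=u_n+\frac\rho\gamma\,u.
\]

\begin{proposition}\label{prop:identity}
Let $X\subseteq\R^N$ be admissible and let $u\in C^\infty_0(\R^N\setminus X)$. Then
\[
\int_{\R^N}\big(|\Delta u|^2-u^2\big)\,dx=\sum_{j=1}^N\int P_j\,d\mu_j.
\]
Here $P_N=P'+P''$, with
\begin{align*}
P'&=z^2+\kappa\,z\,b+|B|^2+(\kappa-a_N\,\rho^2)\,\sigma(B)+g\,\rho\,b\,\zeta+p_N\,\zeta^2\\
&\quad+(1-\theta)\,\big[\eps\,k\,u\,b+(N\,h_N-2)\,u^2\big],\\
P''&=\eps\,k\,|m|^2-g\,\rho\,\langle m,q\rangle+\big[(1-\theta)\,p_N+\theta\,\ell_N\big]\,|q|^2.
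\end{align*}
For $N=2$, the remaining form is
\[
P_1=e\,\zeta^2+(1-\theta)\,(\Xi-h_2)\,u^2.
\]
For $N=3$, the remaining forms are
\begin{align*}
P_2&=(e-a)\,\zeta^2+\big[(1-\theta)\,(e-a)+\tfrac65\,\theta\,\gamma\,\omega\big]\,|q|^2+(1-\theta)\,(M-h_3)\,u^2,\\
P_1&=a\,\zeta^2+(1-\theta)\,\Big(\frac a\gamma-M\Big)\,u^2.
\end{align*}
\end{proposition}

\begin{proof}
{\bf 1. Simplices of dimension $N$.} We use the field
\[
Y=h_N\,u^2y+f\,U+e_N\,V+2\,u\,\nabla u+\frac\kappa2\,\mathcal T\nabla u-\frac{a_N}2\,Z,
\]
whose last term is absent for $N=2$. By Proposition \ref{prop:transfer},
\begin{equation}\label{step1}
\int_{\R^N}\big(|\Delta u|^2-u^2\big)\,dx=\int\big(|D^2u|^2-u^2+\dive Y\big)\,d\mu_N+\int W\,d\mu_{N-1},
\end{equation}
where
\[
W=e_N\,|\nabla u|^2-f\,\rho\,u\,u_n-h_N\,u^2-\frac{a_N}2\,S.
\]
We compute $\dive Y$ by Lemma \ref{lm:div}. The coefficient of $S$ is $e_N+\dot\kappa/2+a_N/2=g$, by \eqref{id1}. The coefficient of $\rho\,u\,u_n$ is $2h_N+(N-1)f=2p_N/\gamma$. We obtain
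\begin{align*}
|D^2u|^2-u^2+\dive Y&=u_{nn}^2+2\,u\,u_{nn}+\kappa\,u_{nn}\,b+|B|^2+(\kappa-a_N\,\rho^2)\,\sigma(B)\\
&\quad+(2-f\rho^2)\,u\,b+g\,\rho\,b\,u_n+p_N\,u_n^2+\frac{2\,p_N}\gamma\,\rho\,u\,u_n+\big(N\,h_N+\rho^2\,\dot h_N-1\big)\,u^2\\
&\quad+(2-\kappa)\,|m|^2-g\,\rho\,\langle m,q\rangle+\big[p_N-\rho^2\,(\dot e_N+f)\big]\,|q|^2.
\end{align*}
Since $\rho^2=\theta\,t$, the last line is $P''$. In the first two lines we substitute $u_{nn}=z-u$ and $u_n=\zeta-\rho\,u/\gamma$. By \eqref{id1} and \eqref{id2}, the coefficients of $u\,b$ and $u^2$ become
\[
2-\kappa-\rho^2\Big(f+\frac g\gamma\Big)=(1-\theta)\,\eps\,k,\qquad N\,h_N-2+\rho^2\Big(\dot h_N-\frac{p_N}{\gamma^2}\Big)=(1-\theta)\,(N\,h_N-2).
\]
So the first two lines add up to $P'$.
\vskip.2cm\noindent
{\bf 2. Edges, for $N=2$.} The function $\dive(\Xi\,u^2y)$ has zero integral with respect to $\mu_1$, by Proposition \ref{prop:transfer}. Since $2\,\Xi-f=2e/\gamma$, on an edge we have
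\[
W+\dive(\Xi\,u^2y)=e\,u_n^2+\frac{2\,e}\gamma\,\rho\,u\,u_n+\big(\Xi-h_2+\rho^2\,\dot\Xi\big)\,u^2.
\]
This equals $P_1$ by \eqref{id3}, and the planar case is complete.
\vskip.2cm\noindent
{\bf 3. Triangles, for $N=3$.} Let $Y_2=(a\,V+M\,u^2y)/2$. By Proposition \ref{prop:transfer},
\[
\int W\,d\mu_2=\int\big(W+\dive Y_2\big)\,d\mu_2+\int\big(a\,u_n^2-M\,u^2\big)\,d\mu_1.
\]
In $W+\dive Y_2$ the terms containing $S$ cancel. Since $M-f=2(e-a)/\gamma$, we get
\begin{align*}
W+\dive Y_2&=(e-a)\,u_n^2+\frac{2\,(e-a)}\gamma\,\rho\,u\,u_n+\Big(M-h_3+\frac{\rho^2}2\,\dot M\Big)\,u^2\\
&\quad+\Big(e-a-\frac{\rho^2}2\,\dot a\Big)\,|q|^2.
\end{align*}
This equals $P_2$, by \eqref{id3} and the last identity in \eqref{id1}.
\vskip.2cm\noindent
{\bf 4. Edges, for $N=3$.} As in Step 2, we add a divergence with zero integral:
\[
a\,u_n^2-M\,u^2+\dive\Big(\frac a\gamma\,u^2y\Big)=a\,u_n^2+\frac{2\,a}\gamma\,\rho\,u\,u_n+\Big(\frac a\gamma-M+\rho^2\Big(\frac a\gamma\Big)^{\!\cdot}\,\Big)\,u^2.
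\]
This equals $P_1$, again by \eqref{id3}.
\end{proof}

\begin{theorem}\label{thm:key}
Let $\beta_2=0$ and $\beta_3=1/11$. If $X\subseteq\R^N$ is admissible and $u\in C^\infty_0(\R^N\setminus X)$, then
\begin{equation}\label{key}
\int_{\R^N}\Big(|\Delta u|^2-u^2+\beta_N\,(\Delta u+u)^2\Big)\,dx\ge0.
\end{equation}
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:identity}. By \eqref{s1}, the forms $P_j$ with $j<N$ are non-negative. Minimizing in $m$ and using $\rho^2=\theta\,\eps/\omega$, we get from \eqref{s1} and \eqref{s2}
\[
P''\ge\left[(1-\theta)\,p_N+\theta\,\Big(\ell_N-\frac{g^2}{4\,\omega\,k}\Big)\right]|q|^2\ge0.
\]
On an $N$-dimensional simplex we have $\Delta u+u=z+b$. It thus remains to prove that $P'+\beta_N\,(z+b)^2\ge0$.

We first claim that
\begin{equation}\label{second}
z^2+\kappa\,z\,b+|B|^2+(\kappa-a_N\,\rho^2)\,\sigma(B)+\beta_N\,(z+b)^2\ge\frac\eps4\,\Big(L_N-\theta\,\frac{a_N}\omega\Big)\,b^2.
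\end{equation}
For $N=2$ the left-hand side is $z^2+\kappa\,z\,b+b^2$. Its minimum in $z$ is $(4-\kappa^2)\,b^2/4=\eps\,L_2\,b^2/4$.

For $N=3$, let $B_0$ be the traceless part of $B$. Since $\kappa\le2$ and $a>0$, we have
\[
|B|^2+(\kappa-a\rho^2)\,\sigma(B)=\frac{2+\kappa-a\rho^2}4\,b^2+\frac{2-\kappa+a\rho^2}2\,|B_0|^2\ge\frac{2+\kappa-a\rho^2}4\,b^2.
\]
After minimizing in $z$, four times the coefficient of $b^2$ is
\[
2+\kappa+4\,\beta_3-\frac{(\kappa+2\,\beta_3)^2}{1+\beta_3}-a\rho^2=3\,\eps\,k-\frac{\eps^2k^2}{1+\beta_3}-a\rho^2=\eps\,\Big(L_3-\theta\,\frac a\omega\Big).
\]
This proves \eqref{second}.

For the other terms of $P'$ we complete the squares, using \eqref{s1} and \eqref{s2}:
\[
g\,\rho\,b\,\zeta+p_N\,\zeta^2\ge-\frac\eps4\,\frac{\theta\,g^2}{\omega\,p_N}\,b^2,\qquad\eps\,k\,u\,b+(N\,h_N-2)\,u^2\ge-\frac\eps4\cdot\frac54\,\gamma\,k^2\,b^2.
\]
Adding up, we obtain
\[
P'+\beta_N\,(z+b)^2\ge\frac{\eps\,b^2}4\left[\theta\,\Big(L_N-\frac{a_N}\omega-\frac{g^2}{\omega\,p_N}\Big)+(1-\theta)\,\Big(L_N-\frac54\,\gamma\,k^2\Big)\right].
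\]
The right-hand side is non-negative by \eqref{s3}.
\end{proof}

\begin{remark}\label{rem:loss}
Let $N=3$, and let $\gamma\to0$ and $\theta\to1$. This corresponds to approaching a vertex of a simplex with circumradius close to $\pi/2$. The coefficient of $b^2$ in $P'$ then tends to $(2-t\,a)/4$, where
\[
t\,a=\frac{19}5-\frac{3\,\pi^2}{20}\approx2.32.
\]
So $P'$ alone is not non-negative, and this is why we need $\beta_3>0$. The negative contribution comes from the field $Z$, which is absent in the plane.
\end{remark}

\section{Proof of the lower bounds}\label{sec:6}

Let $\Omega\subseteq\R^N$ be open with $r_\Omega<\pi/2$, and let $\varphi\in C^\infty_0(\Omega)$. Choose $\delta>0$ smaller than both $(\pi/2-r_\Omega)/2$ and the distance from the support of $\varphi$ to $\R^N\setminus\Omega$. Take a maximal subset of $\R^N\setminus\Omega$ whose points have mutual distances at least $\delta$. Move its points one after another, each by less than $\delta/3$, avoiding the hyperplanes and spheres determined by the previous ones.

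The resulting set $X$ is separated, it misses the support of $\varphi$, and $r(X)\le r_\Omega+4\delta/3<\pi/2$. Thus $X$ is admissible and \eqref{key} holds for $\varphi$. By Plancherel's identity, this reads
\begin{equation}\label{fourier}
\int_{\R^N}Q_N(|\xi|^2)\,|\widehat\varphi(\xi)|^2\,d\xi\ge0,\qquad\text{where }Q_N(\tau)=2\,(\tau-1)+(1+\beta_N)\,(\tau-1)^2.
\end{equation}
We now compare $Q_N$ with the symbols we are interested in. For $\tau\ge0$ we have
\begin{equation}\label{symbols}
\tau^2-1=Q_2(\tau),\qquad\tau^2-\frac56=\frac{11}{12}\,Q_3(\tau)+\frac\tau6,\qquad\tau^2-\tau\ge\frac12\,Q_N(\tau).
\end{equation}
For $s\ge2$, Taylor's formula gives
\[
\tau^s-1-s\,(\tau-1)=(\tau-1)^2\,s\,(s-1)\int_0^1(1-v)\,\big(1+v\,(\tau-1)\big)^{s-2}\,dv\ge(s-1)\,(\tau-1)^2,
\]
because the integral is smallest at $\tau=0$, where it equals $1/s$. Moreover, $s-1\ge s\,(1+\beta_N)/2$ exactly when $s\ge2/(1-\beta_N)=s_N$. Hence
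\begin{equation}\label{symbols2}
\tau^s-1\ge\frac s2\,Q_N(\tau)\qquad\text{for }\tau\ge0\text{ and }s\ge s_N.
\end{equation}
Combining \eqref{fourier}, \eqref{symbols} and \eqref{symbols2}, we find that whenever $r_\Omega<\pi/2$
\[
\Lambda(\Omega)\ge1\ \ (N=2),\qquad\Lambda(\Omega)\ge\frac56\ \ (N=3),\qquad\Gamma(\Omega)\ge1,\qquad\Lambda_s(\Omega)\ge1\ \ (s\ge s_N).
\]
For a general $\Omega$ with finite inradius, we apply this to the dilated set $K\,\Omega$ with $K<\pi/(2r_\Omega)$, and let $K$ tend to $\pi/(2r_\Omega)$. This proves the lower bounds in Theorems \ref{thm:plane}, \ref{thm:space} and \ref{thm:ext}. \qed

\begin{corollary}\label{coro:pinned}
The lower bounds of Theorems \ref{thm:plane}, \ref{thm:space} and \ref{thm:ext} remain true if the infima are taken over all nonzero $u\in W^{2,2}(\R^N)$ whose continuous representative vanishes on $\R^N\setminus\Omega$.
\end{corollary}

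\begin{proof}
By scaling, we may suppose that $r_\Omega<\pi/2$. As above, there is a separated set $X_0\subseteq\R^N\setminus\Omega$ with $r(X_0)<\pi/2$. Inequality \eqref{fourier} holds on $C^\infty_0(\R^N\setminus X_0)$, and it extends to $u$ by Lemma \ref{lm:density} with $s=2$. We conclude by \eqref{symbols} and \eqref{symbols2}.
\end{proof}

\section{Optimality}\label{sec:7}

The following example completes the proofs of Theorems \ref{thm:plane}, \ref{thm:space} and \ref{thm:ext}.

\begin{proposition}
For $\delta>0$, let $\Omega_\delta=\R^N\setminus(\pi\mathbb Z\times\delta\,\mathbb Z^{N-1})$. Then $r_{\Omega_\delta}\to\pi/2$ as $\delta\to0$, while
\[
\Lambda(\Omega_\delta)\le1,\qquad\Gamma(\Omega_\delta)\le1,\qquad\Lambda_s(\Omega_\delta)\le1\quad\text{for }2\le s\le1+\frac N2.
\]
\end{proposition}

\begin{proof}
We have $2\,r_{\Omega_\delta}=\sqrt{\pi^2+(N-1)\,\delta^2}$. Take $\eta\in C^\infty_0(\R^N)$ with $\|\eta\|^2_{L^2}=2$, and set
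\[
u_R(x)=R^{-N/2}\,\eta\Big(\frac xR\Big)\,\sin x_1.
\]
This function vanishes on $\R^N\setminus\Omega_\delta$. By Lemma \ref{lm:density}, it is a limit in $H^s$ of functions of $C^\infty_0(\Omega_\delta)$, for $2\le s\le1+N/2$. With $\mathbf e_1=(1,0,\dots,0)$, we have
\[
\widehat{u_R}(\xi)=\frac{R^{N/2}}{2\,\mathrm i}\,\Big[\widehat\eta\big(R\,(\xi-\mathbf e_1)\big)-\widehat\eta\big(R\,(\xi+\mathbf e_1)\big)\Big].
\]
Since $\widehat\eta$ is a Schwartz function, $\|\,|\xi|^s\,\widehat{u_R}\,\|_{L^2}\to1$ as $R\to+\infty$, for every $s\ge0$. The three upper bounds follow.
\end{proof}

\begin{remark}
The functions $u_R$ belong to the class of Corollary \ref{coro:pinned}. In that class, the constant $(\pi/2)^{2s}$ is therefore optimal for every $s\ge s_N$.
\end{remark}

\appendix

\section{Estimates for the weights}\label{sec:A}

\begin{lemma}\label{lm:omega}
For $0<t<\pi^2/4$ we have
\[
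1+\frac\eps5\le3\,\omega\le1+0.22\,\eps.
\]
In particular, $1/3\le\omega\le0.41<3/7$.
\end{lemma}

\begin{proof}
Set $\alpha_i=(i\pi)^{-2}$ and $w_i=(i^2\pi^2-t)^{-1}$. The partial fraction expansion of the cotangent gives $\omega=2\sum_{i\ge1}w_i$, which equals $1/3$ at $t=0$. Since $w_i-\alpha_i=t\,\alpha_i\,w_i$, we get
\[
\frac{3\,\omega-1}\eps=3\,\frac{\sum_i\alpha_i\,w_i}{\sum_iw_i}.
\]
As $dw_i/dt=w_i^2$, the derivative of this quotient has the sign of
\[
\sum_{i<l}w_i\,w_l\,(\alpha_i-\alpha_l)\,(w_i-w_l)\ge0.
\]
So the quotient increases from its value $1/5$ at $t=0$ to its value $12/\pi^2-1<0.22$ at $t=\pi^2/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:signs}]
We shall use Lemma \ref{lm:omega} repeatedly, as well as $7/5\le k\le2$.
\vskip.2cm\noindent
{\bf 1. Proof of \eqref{s1} and of the first part of \eqref{s2}.} We have $a\ge2/3$ and
\[
e-a=1.9-(3.8+0.7\,\gamma)\,\omega\ge1.9-4.5\cdot0.41>0.
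\]
Both $p_2$ and $p_3$ are positive by \eqref{explicit}. Since $3a-2=\frac{19}5\,(3\omega-1)$, we have
\[
\frac35\,\eps\le3a-2\le\frac65\,\eps.
\]
The other inequalities in \eqref{s1} and the first one in \eqref{s2} now follow from \eqref{slack}.
\vskip.2cm\noindent
{\bf 2. Proof of the second part of \eqref{s2}.} Set $\chi=1-\eps/7-\eps^2/2\in(0,1)$. Then
\[
\gamma\,(1+\eps\,\omega)^2\le(1-\eps)\,\Big(1+\frac37\,\eps\Big)^2=1-\frac\eps7-\frac{33}{49}\,\eps^2-\frac9{49}\,\eps^3\le\chi,
\]
and therefore
\begin{equation}\label{gbound}
g^2\le\frac9{25}\,\gamma\,\chi\le\frac9{25}\,\gamma.
\end{equation}
We have $t=\eps/\omega\ge7\eps/3$. So \eqref{id4} and \eqref{gbound} give
\[
\ell_2\ge\ell_3\ge\gamma\,\Big(\frac75-\frac{13}5\,\omega\Big)\ge\frac\gamma3,\qquad\text{while}\qquad\frac{g^2}{4\,\omega\,k}\le\frac{27}{140}\,\gamma.
\]
{\bf 3. Proof of the first part of \eqref{s3}.} For both values of $N$ we have $L_N\ge k\,(3-\eps\,k)$. It suffices to observe that $k\,(\eps+5\gamma/4)\le5/2<3$.
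\vskip.2cm\noindent
{\bf 4. Proof of the second part of \eqref{s3}.} For $N=2$ we have $L_2\ge2k\ge14/5$. On the other hand, $p_2\ge7/10$ and \eqref{gbound} give $g^2/(\omega\,p_2)\le54/35$.

Let $N=3$. By \eqref{explicit},
\[
p_3=\omega\,\Big(\frac{26}5-\frac75\,\eps\Big)-\frac65\ge\frac8{15}\,\Big(1-\frac9{40}\,\eps-\frac7{40}\,\eps^2\Big).
\]
Multiplying by $\omega\ge(1+\eps/5)/3$, we get
\[
\omega\,p_3\ge\frac8{45}\,\Big(1-\frac\eps{40}-\frac{11}{50}\,\eps^2-\frac7{200}\,\eps^3\Big)\ge\frac8{45}\,\chi.
\]
Together with \eqref{gbound}, this yields
\begin{equation}\label{right}
\frac{g^2}{\omega\,p_3}\le\frac{81}{40}\,\gamma=2.025\,\gamma.
\end{equation}
Next, $(1.47+0.27\,\gamma)\,(1.22-0.22\,\gamma)=1.7934+0.006\,\gamma-0.0594\,\gamma^2<1.8$, and so
\[
\frac a\omega=3.8-\frac{0.6}\omega\le3.8-\frac{1.8}{1.22-0.22\,\gamma}\le2.33-0.27\,\gamma.
\]
Since $\eps\,k^2=4-6.4\,\gamma+2.76\,\gamma^2-0.36\,\gamma^3$, we conclude that
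\begin{align*}
L_3-\frac a\omega&\ge3.67-1.53\,\gamma-\frac{11}{12}\,\big(4-6.4\,\gamma+2.76\,\gamma^2-0.36\,\gamma^3\big)\\
&\ge\gamma\,\big(4.33-2.53\,\gamma+0.33\,\gamma^2\big)\ge2.13\,\gamma.
\end{align*}
In the last step we used that the quadratic factor is decreasing on $[0,1]$. Comparison with \eqref{right} ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Beurling, Local harmonic analysis with some applications to differential operators, in {\it Some Recent Advances in the Basic Sciences, Vol. 1}, 109--125, Belfer Graduate School of Science, Yeshiva University, New York, 1966.

\bibitem{BBB} F. Bianchi, F. Bozzola, L. Brasco, A geometric lower bound for the clamped plate eigenvalue problem in low dimensions and extensions, preprint (2026), arXiv:2610.16485.

\bibitem{BBV} D. Bucur, G. Buttazzo, A. de Villeroch\'e, Shape optimization with inradius constraint and emergence of honeycomb structures, preprint (2026), arXiv:2610.08072.

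\bibitem{Du} J. Duchon, Sur l'erreur d'interpolation des fonctions de plusieurs variables par les $D^m$-splines, RAIRO Anal. Num\'er., {\bf 12} (1978), 325--334.

\bibitem{Ha} W. K. Hayman, Some bounds for principal frequency, Applicable Anal., {\bf 7} (1977/78), 247--254.

\bibitem{He} J. Hersch, Sur la fr\'equence fondamentale d'une membrane vibrante: \'evaluations par d\'efaut et principe de maximum, Z. Angew. Math. Phys., {\bf 11} (1960), 387--413.

\bibitem{Ko} K. Kobayashi, Remarkable upper bounds for interpolation error constants on triangles, preprint (2025), arXiv:2507.04032.

\bibitem{MP} W. R. Madych, E. H. Potter, An estimate for multivariate interpolation, J. Approx. Theory, {\bf 43} (1985), 132--139.

\bibitem{Ma} E. Makai, A lower estimation of the principal frequencies of simply connected membranes, Acta Math. Acad. Sci. Hungar., {\bf 16} (1965), 319--323.

\bibitem{Maz} V. Maz'ya, {\it Sobolev spaces with applications to elliptic partial differential equations}. Second edition, Springer, Heidelberg, 2011.

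\bibitem{OU} A. Olevskii, A. Ulanovskii, On multi-dimensional sampling and interpolation, Anal. Math. Phys., {\bf 2} (2012), 149--170.

\bibitem{OZB} H. Owhadi, L. Zhang, L. Berlyand, Polyharmonic homogenization, rough polyharmonic splines and sparse super-localization, ESAIM Math. Model. Numer. Anal., {\bf 48} (2014), 517--552.

\bibitem{Pr} M. H. Protter, A lower bound for the fundamental frequency of a convex region, Proc. Amer. Math. Soc., {\bf 81} (1981), 65--70.

\bibitem{Re} R. C. Reilly, On the Hessian of a function and the curvatures of its graph, Michigan Math. J., {\bf 20} (1973), 373--383.

\bibitem{SW} R. Schneider, W. Weil, {\it Stochastic and integral geometry}. Springer, Berlin, 2008.

\bibitem{Wa} S. Waldron, The error in linear interpolation at the vertices of a simplex, SIAM J. Numer. Anal., {\bf 35} (1998), 1191--1200.

\end{thebibliography}
\end{document}
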